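\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\ep}{\epsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\var}{var}

\title{Invariant densities of metastable systems:\\ a short proof of the hole ratio formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonz\'alez-Tokman, Hunt and Wright showed that when a small perturbation joins the two invariant subintervals of a piecewise expanding map, the new invariant density is close to a convex combination of the two old ones, with weights determined by the sizes of the holes. We give a short proof of this theorem under its original hypotheses. One inequality between measures yields both a uniform bound on the variation of the densities and their convergence on the holes. The perturbed maps are never iterated, and no uniform Lasota-Yorke inequality is needed.
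\end{abstract}

\section{Introduction}

The phase space of a metastable system splits into regions that orbits leave only rarely, and one would like to know how a stationary measure divides its mass among them. Gonz\'alez-Tokman, Hunt and Wright \cite{GHW} answered this question for piecewise expanding interval maps. Their initial map $T_0$ has two invariant intervals $I_l$ and $I_r$, carrying absolutely continuous invariant probability measures (ACIMs) $\mu_l$ and $\mu_r$. A perturbation $T_\ep$ opens small holes $H_{l,\ep}\subset I_l$ and $H_{r,\ep}\subset I_r$ through which orbits change sides, and it has a single ACIM $\mu_\ep$. Their main result, Theorem~\ref{thm1} below, says that $\mu_\ep$ is close to a combination of $\mu_l$ and $\mu_r$ with weights in the ratio $\mu_r(H_{r,\ep}):\mu_l(H_{l,\ep})$.

As they point out, a Markov chain with two states explains the answer. If the chain leaves its states with probabilities $p_l$ and $p_r$, then its stationary vector $(\alpha,1-\alpha)$ is determined by the balance of flows $\alpha p_l=(1-\alpha)p_r$. For $T_\ep$ the balance reads $\mu_\ep(H_{l,\ep})=\mu_\ep(H_{r,\ep})$. Two facts are needed to pass to the limit in this identity. The densities must form a precompact family in $L^1$. Also, since the holes shrink to points, $L^1$ convergence must be improved to uniform convergence on the holes.

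We keep this outline from \cite{GHW} and replace the proofs of the two facts, which contain the difficulty. In \cite{GHW}, the first comes from Lasota-Yorke inequalities that are uniform in $\ep$. When the minimum expansion is at most $2$, these require control of the very short intervals of smoothness of the iterates $T_\ep^n$, for which the reader is referred to \cite{BY,BaladiBook}. For the second fact, each density is split into a regular part and a saltus part. Distortion estimates for iterates show that the regular parts are uniformly Lipschitz, and the jumps are shown to decay exponentially along the postcritical orbits.

Our method is to take a weak limit $\nu$ of the variation measures of the densities. A single application of the invariance equation shows that every atom of $\nu$ lies on the forward orbit of a critical point. By hypothesis those orbits miss the points to which the holes shrink, and the second fact follows. If the variations were unbounded, we could normalize them to $1$, and the same statement about atoms would produce a periodic critical point. This gives the first fact. The only result from dynamics that we quote is the existence of an invariant density of bounded variation for one fixed map \cite{LY}. Since the argument rests on compactness, it gives no explicit value for the variation bound.

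The ingredients have precedents. Lemma~\ref{L:single} is the computation of \cite{LY}, written for measures and stopped before the boundary terms are estimated. Treating the derivative of the density as a measure with atoms on the postcritical orbits is familiar from \cite{Baladi,BS}. Detecting a loss of compactness through the atoms of a limit measure is the idea of concentration-compactness \cite{Lions}. That periodic critical points can destroy stability goes back to \cite{Keller}; see \cite{BK} for a recent study.

Among related works on metastability, \cite{KL09} computes exchange rates by spectral methods. The paper \cite{DW} proves convergence to a Markov jump process, quoting from \cite{GHW} both the theorem and the convergence on the holes. There are versions of the theorem for intermittent maps \cite{BV11} and for random maps \cite{BV12,GP}. The resolvent approach of \cite{MV} concerns absolutely continuous noise, and so does not cover the deterministic perturbations considered here.

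\section{Statement of results}\label{S:model}

Let $I=[0,1]$. Densities on $I$ are extended by zero to $\R$. We write $BV$ for the real functions of bounded variation on $\R$ that vanish outside $I$, and always use the right-continuous representative. For $f\in BV$, the left limit at $x$ is $f(x_-)$, the distributional derivative is the signed measure $Df$, and $\abs{Df}$ is its total variation measure. We set $\var(f)=\abs{Df}(I)$. This counts the jumps at $0$ and $1$, so $\sup\abs{f}\le\var(f)$.

A map $T$ of $I$ is \emph{piecewise expanding}, with \emph{critical set} $\{0=c_0<\dots<c_d=1\}$, if each $T|_{(c_{i-1},c_i)}$ extends to a $C^2$ function $T_i$ near $Z_i=[c_{i-1},c_i]$ with $\abs{T_i'}>1$ on $Z_i$. At a critical point, $T$ takes both of its one-sided values. Thus
\[
T(x)=\{T_i(x):x\in Z_i\},\qquad T^{-1}B=\bigcup_i\{x\in Z_i:T_i(x)\in B\},
\]
and $x$ is \emph{periodic} if $x\in T^k(x)$ for some $k\ge1$.

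We use the following classical results.
\begin{itemize}
\item (Lasota and Yorke \cite{LY}.) Every piecewise expanding map has an ACIM with density in $BV$.
\item (Helly.) A sequence in $BV$ with bounded variations has a subsequence that converges in $L^1$ and almost everywhere to an element of $BV$.
\item A bounded sequence of positive measures on $I$ has a weakly convergent subsequence. If $\nu_n\to\nu$ weakly, then $\limsup\nu_n(F)\le\nu(F)$ for every closed set $F$.
\end{itemize}

\subsection{The initial system and its perturbations}\label{S:T0}

The hypotheses and their labels are those of \cite{GHW}. Let $T_0$ be piecewise expanding with critical set $\C_0=\{c_{i,0}\}_{i=0}^d$. Suppose that, for some $b\in(0,1)$, it restricts to a map of $I_l=[0,b]$ into itself and to a map of $I_r=[b,1]$ into itself, each restriction using the appropriate one-sided value at $b$. The points of $H_0=T_0^{-1}\{b\}\setminus\{b\}$ are called \emph{infinitesimal holes}. We assume:
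\begin{enumerate}
\item[(I1)] For $*\in\{l,r\}$, the map $T_0|_{I_*}$ has exactly one ACIM, $\mu_*=\phi_*\,dx$.
\item[(I2)] The sets $T_0^k\C_0$, $k\ge1$, do not meet $H_0$.
\item[(I3)] For $*\in\{l,r\}$, we have $\phi_*>0$ on $H_0\cap I_*$.
\item[(I4)] Either (a) $\inf_{I\setminus\C_0}\abs{T_0'}>2$, or (b) no point of $\C_0$ is periodic, apart from possible fixed points at $0$ and $1$.
\end{enumerate}
Proposition~\ref{P:densities} shows, without using (I3), that $\phi_*$ is continuous at the points of $H_0$. Hence our choice of representative does not affect (I3).

For $\ep>0$, let $T_\ep$ be a piecewise expanding map of $I$ with critical set $\C_\ep=\{c_{i,\ep}\}_{i=0}^d$ and branches $T_{i,\ep}$ on $Z_{i,\ep}=[c_{i-1,\ep},c_{i,\ep}]$. We suppose that, as $\ep\to0$, $c_{i,\ep}\to c_{i,0}$ and $T_{i,\ep}\to T_{i,0}$ in $C^2(U_i)$, where $U_i$ is a fixed compact interval with $Z_{i,0}$ in its interior. We also assume:
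\begin{enumerate}
\item[(P1)] For $\ep>0$, the map $T_\ep$ has exactly one ACIM, $\mu_\ep=\phi_\ep\,dx$.
\item[(P2)] (a) If $b\notin\C_0$, then $T_\ep(b)=b$ for all $\ep\ge0$. (b) If $b\in\C_0$, then $T_0(b_-)<b<T_0(b_+)$ and $b\in\C_\ep$ for all $\ep$.
\end{enumerate}
By uniqueness and the theorem of Lasota and Yorke, $\phi_l$, $\phi_r$ and $\phi_\ep$ belong to $BV$.

\subsection{Main result}

The \emph{holes} are
\[
H_{l,\ep}=[0,b)\cap T_\ep^{-1}I_r,\qquad H_{r,\ep}=(b,1]\cap T_\ep^{-1}I_l.
\]
We have left out the point $b$, which does not change their measures.

\begin{thm}[\textbf{The hole ratio formula} \cite{GHW}]\label{thm1}
Under the assumptions of \S\ref{S:T0}, the number
\[
\alpha_\ep=\frac{\mu_r(H_{r,\ep})}{\mu_l(H_{l,\ep})+\mu_r(H_{r,\ep})}
\]
is defined for all small $\ep>0$, and
\[
\abs{\phi_\ep-\alpha_\ep\phi_l-(1-\alpha_\ep)\phi_r}_{L^1}\to0\quad\text{as }\ep\to0.
\]
In particular, if the limiting hole ratio $l.h.r.=\lim_{\ep\to0}\mu_r(H_{r,\ep})/\mu_l(H_{l,\ep})$ exists in $[0,+\infty]$, then
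\[
\phi_\ep\overset{L^1}{\longrightarrow}\alpha\phi_l+(1-\alpha)\phi_r,\qquad\frac{\alpha}{1-\alpha}=l.h.r.,
\]
with $\alpha=1$ when $l.h.r.=+\infty$.
\end{thm}

The last assertion is Theorem~1 of \cite{GHW}. The formulation with $\alpha_\ep$ also covers ratios that have no limit, a case discussed in \cite[\S2.4]{GHW}.

\section{Proof of the main theorem}

We first state the two facts about the densities, and then deduce Theorem~\ref{thm1} by the balance argument of \cite{GHW}.

\subsection{Properties of the invariant densities}

\begin{prop}[\textbf{Compactness, and convergence at the holes}]\label{P:densities}
\leavevmode
\begin{enumerate}
\item[(i)] $\limsup_{\ep\to0}\var(\phi_\ep)<\infty$.
\item[(ii)] Let $h\in H_0$. Then $\phi_l$ and $\phi_r$ are continuous at $h$. If $\ep_n\to0$ and $\phi_{\ep_n}\to\phi\in BV$ in $L^1$, then $\phi_{\ep_n}(x_n)\to\phi(h)$ for every sequence $x_n\to h$.
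\end{enumerate}
\end{prop}

The proof is given in \S\ref{S:densities}.

\subsection{Proof of Theorem~\ref{thm1}}\label{S:mainproof}

\emph{The holes shrink to $H_0$.} There is a fixed neighborhood of $b$ that meets neither hole when $\ep$ is small. In case (P2a) this is because $T_0$, and hence $T_\ep$, is increasing near the fixed point $b$. In case (P2b) it follows from the strict inequalities, since the two branches adjacent to $b$ still end at $b$.

Now let $\ep_n\to0$ and let $x_n\in H_{l,\ep_n}$ converge to $x$, so that $x<b$. For some $i$ and infinitely many $n$ we have $x_n\in Z_{i,\ep_n}$ and $T_{i,\ep_n}(x_n)\ge b$. Hence $x\in Z_{i,0}$ and $T_{i,0}(x)\ge b$. The invariance of $I_l$ forces equality, so $x\in H_0\cap I_l$. In the same way, the right holes accumulate only on $H_0\cap I_r$.

By (I3) and Proposition~\ref{P:densities}(ii), it follows that $\phi_*>0$ on $H_{*,\ep}$ for small $\ep$. If both holes had Lebesgue measure zero, $T_\ep$ would preserve $I_l$ and $I_r$ and have an ACIM on each, contrary to (P1). So $\alpha_\ep$ is defined.

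\medskip\noindent
\emph{Limit densities.} By Proposition~\ref{P:densities}(i) and Helly's theorem, every sequence of parameters tending to $0$ has a subsequence $\ep_n$ along which $\phi_{\ep_n}$ converges in $L^1$ to a probability density $\phi\in BV$. For continuous $w$, we have $w\circ T_{\ep_n}\to w\circ T_0$ boundedly and almost everywhere. The identity $\int (w\circ T_{\ep_n})\phi_{\ep_n}\,dx=\int w\phi_{\ep_n}\,dx$ therefore passes to the limit, and $\phi\,dx$ is $T_0$-invariant. So are its restrictions to $I_l$ and $I_r$. By (I1),
\[
\phi=\beta\phi_l+(1-\beta)\phi_r\quad\text{for some }\beta\in[0,1].
\]
It suffices to prove that $\alpha_{\ep_n}\to\beta$.

\medskip\noindent
\emph{Balance of flows.} Every sequence $x_n\in H_{l,\ep_n}$ has a subsequence tending to some $h\in H_0\cap I_l$. Along it, Proposition~\ref{P:densities}(ii) and (I3) give $\phi_{\ep_n}(x_n)/\phi_l(x_n)\to\phi(h)/\phi_l(h)=\beta$. Thus $\phi_{\ep_n}/\phi_l\to\beta$ uniformly on $H_{l,\ep_n}$. Likewise $\phi_{\ep_n}/\phi_r\to1-\beta$ uniformly on $H_{r,\ep_n}$.

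Since $\mu_\ep(T_\ep^{-1}I_l)=\mu_\ep(I_l)$, we have $\mu_\ep(H_{l,\ep})=\mu_\ep(H_{r,\ep})$. Hence
\[
(\beta+o(1))\,\mu_l(H_{l,\ep_n})=(1-\beta+o(1))\,\mu_r(H_{r,\ep_n}).
\]
Dividing by $\mu_l(H_{l,\ep_n})+\mu_r(H_{r,\ep_n})$ gives $\beta(1-\alpha_{\ep_n})=(1-\beta)\alpha_{\ep_n}+o(1)$, that is, $\alpha_{\ep_n}=\beta+o(1)$. \qed

\section{Proofs of the properties of the densities}\label{S:densities}

In \S\ref{S:single} we differentiate the invariance equation of one map. In \S\ref{S:limit} we let $\ep\to0$ in the resulting inequality and read off Proposition~\ref{P:densities}.

Fix $\lambda$ with $1<\lambda<\inf_{I\setminus\C_0}\abs{T_0'}$, taking $\lambda>2$ if (I4a) holds. After shrinking the $U_i$, we can find $K$ such that, for all small $\ep\ge0$, the interval $Z_{i,\ep}$ lies in the interior of $U_i$ and
\[
\abs{T_{i,\ep}'}\ge\lambda,\qquad\abs{T_{i,\ep}''}\le K\qquad\text{on }U_i.
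\]
Only such $\ep$ are considered below. We call $f\in BV$ \emph{invariant} for $T_\ep$ if $f\ge0$ and $T_\ep$ preserves $f\,dx$. No normalization is imposed.

\subsection{An inequality for a single piecewise expanding map}\label{S:single}

Let $f$ be invariant for $T=T_\ep$, and drop $\ep$ from the notation. Define positive measures
\begin{equation}\label{E:defs}
m_i=\abs{D(f1_{Z_i})}+Kf1_{Z_i}\,dx,\qquad
\sigma=\sum_{j=1}^{d-1}\bigl(f((c_j)_-)+f(c_j)\bigr)\,\delta_{c_j}.
\end{equation}
The measure $m_i$ is supported in $Z_i$, and $\sigma$ records the jumps created by cutting $f$ at the interior critical points.

\begin{lemma}[\textbf{Variation after one step}]\label{L:single}
As measures,
\begin{equation}\label{E:single}
\lambda\abs{Df}\le\sum_{i=1}^d(T_i)_*m_i,\qquad
\sum_{i=1}^d m_i\le\abs{Df}+\sigma+Kf\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Put $g_i=f1_{Z_i}/\abs{T_i'}$. Invariance means that $f=\sum_i g_i\circ T_i^{-1}$ almost everywhere, each term being zero outside $T_i(Z_i)$. Since $T_i$ is a diffeomorphism on $U_i$, we have $D(g_i\circ T_i^{-1})=\pm(T_i)_*Dg_i$. Thus $\abs{Df}\le\sum_i(T_i)_*\abs{Dg_i}$. By the product rule,
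\[
\abs{Dg_i}\le\frac{1}{\abs{T_i'}}\abs{D(f1_{Z_i})}+\frac{\abs{T_i''}}{\abs{T_i'}^2}\,f1_{Z_i}\,dx\le\lambda^{-1}m_i,
\]
which proves the first inequality.

The measure $\sum_i\abs{D(f1_{Z_i})}$ agrees with $\sigma$ on $\{c_1,\dots,c_{d-1}\}$. It agrees with $\abs{Df}$ everywhere else, including at $0$ and $1$, because $f$ vanishes outside $I$. This proves the second inequality.
\end{proof}

\subsection{Proof of Proposition~\ref{P:densities}}\label{S:limit}

Let $\ep_n\ge0$ tend to $0$, and let $f_n$ be invariant for $T_{\ep_n}$. Suppose that
\begin{equation}\label{E:setting}
\sup_n\var(f_n)<\infty\qquad\text{and}\qquad f_n\to f\in BV\ \text{ in }L^1.
\end{equation}
Let $m_{i,n}$ and $\sigma_n$ be the measures \eqref{E:defs} for $f_n$ and $T_{\ep_n}$. Their masses are bounded. After passing to a subsequence, $f_n\to f$ almost everywhere and there are weak limits
\[
\abs{Df_n}\to\nu,\qquad m_{i,n}\to m_i,\qquad\sigma_n\to\sigma.
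\]
From now on $m_i$ and $\sigma$ denote these limits. They are supported in $Z_{i,0}$ and in $\C_0\setminus\{0,1\}$, respectively.

\begin{lemma}[\textbf{The limiting variation measure}]\label{L:limit}
Along this subsequence:
\begin{enumerate}
\item[(a)] For every Borel set $B\subset I$,
\[
\lambda\,\nu(B)\le(\nu+\sigma+Kf\,dx)(T_0^{-1}B).
\]
\item[(b)] Every atom of $\nu$ lies in $T_0^k(c)$ for some atom $c$ of $\sigma$ and some $k\ge1$.
\item[(c)] If $x_n\to x$, then
\[
\limsup_{n\to\infty}\bigl(\abs{f_n((x_n)_-)-f(x_-)}+\abs{f_n(x_n)-f(x)}\bigr)\le\nu(\{x\}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $T_{i,\ep_n}\to T_{i,0}$ uniformly on $U_i$, we have $(T_{i,\ep_n})_*m_{i,n}\to(T_{i,0})_*m_i$ weakly. Inequalities between measures are preserved by weak limits, so \eqref{E:single} gives
\[
\lambda\nu\le\sum_i(T_{i,0})_*m_i,\qquad\sum_i m_i\le\nu+\sigma+Kf\,dx.
\]
As $m_i$ is supported in $Z_{i,0}$, we have $((T_{i,0})_*m_i)(B)\le m_i(T_0^{-1}B)$, and (a) follows.

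(b) Let $x$ be an atom of $\nu$, and let $B=\bigcup_{k\ge0}T_0^{-k}\{x\}$. This set is countable, hence null for $f\,dx$, and $T_0^{-1}B\subset B$. By (a),
\[
0<(\lambda-1)\,\nu(B)\le\sigma(T_0^{-1}B).
\]
So $T_0^{-1}B=\bigcup_{k\ge1}T_0^{-k}\{x\}$ contains an atom of $\sigma$.

(c) Take real numbers $u<x<v$ such that $f_n(u)\to f(u)$ and $f_n(v)\to f(v)$. For large $n$ we have $u<x_n<v$, and so
\[
\abs{f_n((x_n)_-)-f_n(u)}+\abs{f_n(x_n)-f_n(v)}\le\abs{Df_n}([u,v]).
\]
The upper limit in (c) is therefore at most
\[
\nu([u,v])+\abs{f(u)-f(x_-)}+\abs{f(v)-f(x)}.
\]
Now let $u\uparrow x$ and $v\downarrow x$ through such points.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:densities}(i)]
Suppose that $\var(\phi_{\ep_n})\to\infty$ for some sequence $\ep_n\to0$. The functions $f_n=\phi_{\ep_n}/\var(\phi_{\ep_n})$ satisfy \eqref{E:setting} with $f=0$, and $\nu(I)=1$. Lemma~\ref{L:limit}(c), applied with $x_n=c_{j,\ep_n}$ for each $0<j<d$, shows that $\sigma\le\nu$. Lemma~\ref{L:limit}(a) with $B=I$ then gives
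\[
1<\lambda\le1+\sigma(I)\le2.
\]
Hence (I4a) fails, and the finite set $S\subset\C_0\setminus\{0,1\}$ of atoms of $\sigma$ is nonempty.

Since $\sigma\le\nu$, each $c\in S$ is an atom of $\nu$. By Lemma~\ref{L:limit}(b), $c\in T_0^k(c')$ for some $c'\in S$ and $k\ge1$. Passing repeatedly from $c$ to $c'$, we must visit some point of $S$ twice. That point is a periodic critical point other than $0$ and $1$. So (I4b) fails as well, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:densities}(ii)]
Let $f_n$ be any sequence as in \eqref{E:setting}, and let $x_n\to h\in H_0$. By (I2) and Lemma~\ref{L:limit}(b), $\nu(\{h\})=0$. Lemma~\ref{L:limit}(c) then gives $f_n(x_n)\to f(h)$ along the chosen subsequence. We could have started from any subsequence, so the whole sequence $f_n(x_n)$ converges to $f(h)$.

Taking $\ep_n=0$ and $f_n=\phi_*$ shows that $\phi_*$ is continuous at $h$. Taking $f_n=\phi_{\ep_n}$, as (i) allows, gives the remaining claim.
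\end{proof}

This completes the proof of Theorem~\ref{thm1}.

\begin{remark}
Theorem~2 of \cite{GHW} concerns real eigenfunctions $\psi_\ep\in BV$ of the transfer operator of $T_\ep$, with $\abs{\psi_\ep}_{L^1}=1$ and eigenvalues $\rho_\ep<1$ tending to $1$. The existence and simplicity of $\rho_\ep$ are obtained there from \cite{KL99}, and we do not reprove them. Given the eigenfunctions, the argument above also identifies their limit. Lemma~\ref{L:single} holds for $f=\psi_\ep$, with $\rho_\ep\lambda$ in place of $\lambda$ and with $\abs{f}$ in place of $f$ wherever $f$ is not differentiated. Lemma~\ref{L:limit} and the proof of (i) then bound $\var(\psi_\ep)$. As in \S\ref{S:mainproof}, each limit point is an invariant signed density of $T_0$, hence a linear combination of $\phi_l$ and $\phi_r$. It has norm $1$, and it has integral $0$ because $\rho_\ep\ne1$. It therefore equals $\pm\frac12(\phi_l-\phi_r)$.
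\end{remark}

\begin{thebibliography}{GHW11}

\bibitem[Bal00]{BaladiBook}
V.~Baladi, \emph{Positive Transfer Operators and Decay of Correlations}, World Scientific, 2000.

\bibitem[Bal07]{Baladi}
V.~Baladi, On the susceptibility function of piecewise expanding interval maps, \emph{Comm. Math. Phys.} 275 (2007), 839--859.

\bibitem[BK26]{BK}
P.~B\'alint and \'A.~Kom\'alovics, ACIM instability of piecewise expanding maps through the lens of metastability, arXiv:2609.11704.

\bibitem[BS08]{BS}
V.~Baladi and D.~Smania, Linear response formula for piecewise expanding unimodal maps, \emph{Nonlinearity} 21 (2008), 677--711.

\bibitem[BV11]{BV11}
W.~Bahsoun and S.~Vaienti, Metastability of certain intermittent maps, arXiv:1105.0538.

\bibitem[BV12]{BV12}
W.~Bahsoun and S.~Vaienti, Escape rates formulae and metastability for randomly perturbed maps, arXiv:1206.3654.

\bibitem[BY93]{BY}
V.~Baladi and L.-S.~Young, On the spectra of randomly perturbed expanding maps, \emph{Comm. Math. Phys.} 156 (1993), 355--385.

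\bibitem[DW10]{DW}
D.~Dolgopyat and P.~Wright, The diffusion coefficient for piecewise expanding maps of the interval with metastable states, arXiv:1011.5330.

\bibitem[GHW11]{GHW}
C.~Gonz\'alez-Tokman, B.~R.~Hunt and P.~Wright, Approximating invariant densities of metastable systems, \emph{Ergodic Theory Dynam. Systems} 31 (2011), 1345--1361; arXiv:0905.0223.

\bibitem[GP24]{GP}
C.~Gonz\'alez-Tokman and J.~Peters, Averaging for random metastable systems, arXiv:2406.09672.

\bibitem[Kel82]{Keller}
G.~Keller, Stochastic stability in some chaotic dynamical systems, \emph{Monatsh. Math.} 94 (1982), 313--333.

\bibitem[KL99]{KL99}
G.~Keller and C.~Liverani, Stability of the spectrum for transfer operators, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 28 (1999), 141--152.

\bibitem[KL09]{KL09}
G.~Keller and C.~Liverani, Rare events, escape rates and quasistationarity: some exact formulae, \emph{J. Stat. Phys.} 135 (2009), 519--534.

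\bibitem[Lio85]{Lions}
P.-L.~Lions, The concentration-compactness principle in the calculus of variations. The limit case, part 1, \emph{Rev. Mat. Iberoamericana} 1 (1985), 145--201.

\bibitem[LY73]{LY}
A.~Lasota and J.~A.~Yorke, On the existence of invariant measures for piecewise monotonic transformations, \emph{Trans. Amer. Math. Soc.} 186 (1973), 481--488.

\bibitem[MV26]{MV}
D.~Marcondes and S.~Vaienti, Metastability of random maps: a resolvent approach, arXiv:2602.12400.

\end{thebibliography}
\end{document}
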